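# On the meromorphic solutions of the nonparaxial nonlinear Schrödinger equation and the absence of multi-soliton formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparaxial nonlinear Schrödinger (NNLS) equation is known to fail the Painlevé test. This failure concerns the general solution and leaves room for special meromorphic solutions, such as multi-solitons of Hirota type. We determine all solutions on the real plane that continue meromorphically to $\mathbb C^2$: they are exactly the one-phase travelling waves. No ansatz, boundary condition or growth assumption is used. It follows that the single bright solitary wave is the only transversely localized meromorphic solution, and that no quotient of entire functions describes a collision of solitary waves.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation describes light in a Kerr medium as long as the envelope changes slowly along the axis of propagation. When the second longitudinal derivative is retained, one obtains the NNLS, or nonlinear Helmholtz, equation

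$$i\Psi_z+\kappa\Psi_{zz}+\tfrac12\Psi_{tt}+\gamma|\Psi|^2\Psi=0. \tag{1}$$

Here $\kappa>0$ measures the nonparaxiality, and the real number $\gamma\neq0$ is the Kerr coefficient.

Chamorro-Posada, McDonald and New [1] found the bright solitary wave of (1), and Sakkaravarthi et al. [2] studied its symmetry reductions. Tamilselvan, Kanna and Govindarajan [3] applied the Painlevé test [4] and showed by symbolic computation that it fails at the resonances $j=3,4$. They also recovered the bright wave by Hirota's method [5]. Their search for a two-soliton solution was unsuccessful, and they suggested that no three-soliton solution exists.

The failure of the test does not settle this question, because the compatibility conditions may still hold on special singular manifolds [6,7]. Complete lists of meromorphic solutions are known for the travelling wave reductions of several nonintegrable equations [8,9], but these are results on ordinary differential equations. Our objective is such a list for the partial differential equation (1) itself. To our knowledge none has been given.

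**Theorem 1.** *A solution $\Psi\in C^2(\mathbb R^2)$ of (1) is the restriction of a meromorphic function on $\mathbb C^2$ if and only if*

$$\Psi=e^{i(a_1z+a_2t)}\,\Phi(b_1z+b_2t) \tag{2}$$

*for some function $\Phi$ and real constants $a_1,a_2,b_1,b_2$. The intensity $|\Psi|^2$ is then constant or an affine function of a possibly degenerate Weierstrass function.*

Solitons, breathers, rational rogue waves and finite-gap solutions of the NLS equation are all meromorphic. By Theorem 1, only the one-phase waves have meromorphic counterparts when $\kappa>0$.

The proof borrows several standard ideas. These are expansion in normal coordinates, as in the singular Yamabe problem [10], Zalcman's rescaling [11], the doubling argument of [12], and the Wiman–Valiron analysis of maximum points [13].

Section 2 gives the compatibility conditions in closed form. Section 3 shows that the poles of a global solution lie on parallel lines. Section 4 proves Theorem 1, Section 5 applies it to solitary waves, and Section 6 concludes.

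## 2. Painlevé singularity structure analysis

Let $\Psi^*(z,t)=\overline{\Psi(\bar z,\bar t)}$ and put

$$x=\sqrt2\,t,\quad y=\frac z{\sqrt\kappa},\quad u=e^{iz/2\kappa}\Psi,\quad v=-\frac\gamma2e^{-iz/2\kappa}\Psi^*,\quad m=\frac1{4\kappa}.$$

With $\Delta=\partial_x^2+\partial_y^2$ and $W=uv=-\frac\gamma2\Psi\Psi^*$, equation (1) and its conjugate become

$$\Delta u+mu=2Wu,\qquad \Delta v+mv=2Wv. \tag{3}$$

In Sections 2 and 3, $(u,v)$ is any meromorphic solution of (3) on $\mathbb C^2$ with $W\not\equiv0$, and $m\in\mathbb C$.

Dot products are complex bilinear. The system is invariant under *motions*, meaning translations and the group $O(2,\mathbb C)$. A *polar curve* is an irreducible component of the polar set of $u$ or $v$. Setting $\xi=x+iy$ and $\eta=x-iy$, we call the lines $\xi=\text{const}$ and $\eta=\text{const}$ *characteristic*. Every other irreducible curve has a non-null tangent at its generic point.

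The main step towards Theorem 1 is the following statement.

**Theorem 2.** *Suppose that $W$ is not entire and has no pole along a characteristic line. Then, after a motion, $u=e^{qy}U(x)$ and $v=e^{-qy}V(x)$ with a constant $q$.*

### 2.1. One-phase solutions

For solutions of this form, (3) reduces to

$$U''+\mu U=2U^2V,\qquad V''+\mu V=2UV^2, \tag{4}$$

where $\mu=m+q^2$. The quantities $J=\frac12(U'V-UV')$ and $H=U'V'+\mu W-W^2$ are constant, and $W=UV$ satisfies

$$W'^2=4W^3-4\mu W^2+4HW+4J^2. \tag{5}$$

We use three consequences.

* **(A)** A nonconstant $W$ equals $\wp(x-x_0)+\mu/3$. Here $\wp(x)$ is elliptic, or $\ell^2/\sin^2\ell x-\ell^2/3$, or $x^{-2}$.
* **(B)** $U$ and $V$ are meromorphic on $\mathbb C$. Indeed, they solve $U''=(2W-\mu)U$, whose exponents at a pole of $W$ are $-1$ and $2$. No logarithm occurs, since $W$ is even about the pole.
* **(C)** If $\mu=0$ and $W=x^{-2}$, or if $\mu=1$ and $W=\sin^{-2}x$, then (5) gives $J=0$. Hence $U/V$ is constant.

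### 2.2. Leading orders

**Lemma 1.** *Along a noncharacteristic polar curve, $u$ and $v$ both have simple poles, and $W=n^{-2}+O(n^{-1})$, where $n$ is the normal coordinate. If one of $u,v$ has a pole along a characteristic line, the other vanishes along it.*

*Proof.* Let $u$ and $v$ have pole orders $a\ge1$ and $b\in\mathbb Z$. We use

$$2W-m=\Delta u/u=\Delta v/v.$$

On a noncharacteristic curve, the terms in $n^{-2}$ give $a+b=2$ and $a(a+1)=b(b+1)$. Thus $a=b=1$ and $n^2W\to1$.

On a characteristic line, $\Delta u/u=4u_{\xi\eta}/u$ has at most a simple pole. Hence $a+b\le1$ and $b\le0$. If $b=0$, then $W$ has a pole while $\Delta v/v$ has none, which is impossible. ∎

### 2.3. Arbitrary analysis

Near a generic point of a noncharacteristic polar curve, let $\Gamma(s)$ be a parametrization by complex arc length. The tangent, normal and curvature are

$$\Gamma'=\mathbf e_1=(\cos\alpha,\sin\alpha),\qquad \mathbf e_2=(\sin\alpha,-\cos\alpha),\qquad k=\alpha'.$$

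In the coordinates $\Gamma(s)+n\mathbf e_2(s)$ the metric is $dn^2+h^2ds^2$, where $h=1+kn$. Define the residue $c(s)=\lim_{n\to0}nu$ and put $q=c'/c$.

**Proposition 1.** *On every noncharacteristic polar curve,*

$$(kq)'=0,\qquad (k^2+3q^2)''+\tfrac23k^2(k^2+9q^2)=0. \tag{6}$$

*Proof.* Write $u=\rho e^\theta$ and $v=\rho e^{-\theta}$, with

$$\rho=n^{-1}+a_0+a_1n+a_2n^2+\cdots,\qquad \theta=\theta_0+\theta_1n+\theta_2n^2+\cdots,\qquad\theta_0'=q.$$

With $G=m+\theta_n^2+h^{-2}\theta_s^2$, system (3) becomes

$$(h\rho^2\theta_n)_n+(h^{-1}\rho^2\theta_s)_s=0, \tag{7}$$

$$\rho_{nn}+kh^{-1}\rho_n+h^{-1}(h^{-1}\rho_s)_s+G\rho=2\rho^3. \tag{8}$$

The orders $n^{-3}$ and $n^{-2}$ of (7) give $\theta_1=0$ and $2\theta_2=q'$. The order $n^{-2}$ of (8) gives $a_0=-k/6$.

The first term of (7) is an $n$-derivative and so has no $n^{-1}$ term. That order therefore reads $((2a_0-k)q)'=0$. This is the first condition in (6), and it belongs to the resonance $j=3$.

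Next, $G=G_0+G_1n+G_2n^2+\cdots$ with

$$G_0=m+q^2,\qquad G_1=-2kq^2,\qquad G_2=\tfrac12(q^2)''+3k^2q^2.$$

The orders $n^{-1}$, $n^0$ and $n^1$ of (8) are

$$k^2+G_0=6a_1+6a_0^2,$$

$$2a_2+ka_1-k^3+a_0''+G_1+G_0a_0=6a_2+12a_0a_1+2a_0^3,$$

$$2ka_2-k^2a_1+k^4+a_1''-2ka_0''-k'a_0'+G_2+G_1a_0+G_0a_1=12a_0a_2+6a_1^2+6a_0^2a_1.$$

In the last equation $a_3$ has cancelled, which is the resonance $j=4$. The first two equations give

$$a_1=\tfrac5{36}k^2+\tfrac16G_0,\qquad 4a_2=-\tfrac{31}{54}k^3+\tfrac13kG_0+G_1-\tfrac16k''.$$

The third becomes

$$4ka_2-2k^2a_1+k^4+a_1''+\tfrac13kk''+\tfrac16k'^2+G_2-\tfrac16kG_1=0.$$

Substitution yields $\frac29(k^2)''+\frac23(q^2)''+\frac4{27}k^4+\frac43k^2q^2=0$, which is the second condition. ∎

The conditions (6) have solutions with $k\ne0$. Curved singular manifolds are therefore not excluded by the local test, and a global argument is needed.

## 3. Global structure of the singular manifolds

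### 3.1. Absence of tangent branches

**Lemma 2.** *Two distinct convergent Puiseux series $x=\varphi_1(y)$ and $x=\varphi_2(y)$, both $o(y)$ as $y\to0$, cannot both lie in the polar set. Different determinations of one series count as distinct.*

*Proof.* By the Weierstrass preparation theorem and Puiseux's theorem, each of $u,v,W$ factors near the origin as

$$y^{e}\cdot(\text{unit})\cdot\prod_j(x-\psi_j(y))^{e_j}.$$

The exponents are integers, and the $\psi_j$ are distinct convergent series in $\tau=y^{1/p}$ that vanish at $0$.

Let $\varphi$ be $\varphi_1$ or $\varphi_2$. Fix a rational $\lambda>1$, enlarge $p$ so that $p\lambda\in\mathbb Z$, and substitute $x=\varphi(y)+y^\lambda X$. Then $u=\tau^a\tilde u(X,\tau)$ and $v=\tau^b\tilde v(X,\tau)$. The functions $\tilde u,\tilde v$ are holomorphic at $(X,0)$ for all but finitely many $X$, and they reduce at $\tau=0$ to nonzero rational functions $U(X),V(X)$.

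In the new variables,

$$y^\lambda\partial_x=\partial_X,\qquad y^\lambda\partial_y=y^{\lambda-1}\left(p^{-1}\tau\partial_\tau-\lambda X\partial_X\right)-\varphi'\partial_X .$$

The coefficients of the second operator tend to zero. Hence (3) gives

$$W_\lambda(X):=\lim_{y\to0}y^{2\lambda}W=\frac{U''}{2U}=\frac{V''}{2V}.$$

If $W_\lambda\not\equiv0$, then $W_\lambda=UV$, and $(U,V)$ solves (4) with $\mu=0$. Since $W_\lambda$ is rational and vanishes at infinity, (A) shows that

$$W_\lambda\equiv0\quad\text{or}\quad W_\lambda=(X-X_0)^{-2}. \tag{9}$$

Now use the factorization of $W$. By Lemma 1, $(x-\varphi)^2W$ equals $1+\varphi'^2=1+o(1)$ on $x=\varphi$. For the other roots write $\psi_j-\varphi=c_jy^{\lambda_j}+\cdots$ with $c_j\neq0$. Then

$$y^{2\lambda}W=\frac{1+o(1)}{X^2}\prod_j\left(1-\frac{y^\lambda X}{\psi_j-\varphi}\right)^{e_j}.$$

Put $R_\nu(X)=\prod_{\lambda_j=\nu}(1-X/c_j)^{e_j}$. The factors with $\lambda_j<\lambda$ tend to $1$.

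If $\nu>\lambda$ and $R_\nu\equiv1$, then $\sum e_j=0$ and $\prod(-c_j)^{e_j}=1$, where $j$ runs over $\lambda_j=\nu$. The product of these factors then also tends to $1$. Thus $W_\lambda=X^{-2}R_\lambda$ whenever $R_\nu\equiv1$ for all $\nu>\lambda$.

Since $R_\lambda(0)=1$, (9) then forces $R_\lambda\equiv1$. Descending through the finitely many $\lambda_j$, we obtain $W_\lambda=X^{-2}$ for every rational $\lambda>1$.

Finally, $\varphi_2-\varphi_1=c_0y^\lambda+\cdots$ with $c_0\ne0$ and $\lambda>1$. Applying the result to both series gives $X^{-2}=(X-c_0)^{-2}$, a contradiction. ∎

### 3.2. Absence of curved manifolds

**Proposition 2.** *Every noncharacteristic polar curve is a straight line, and $q$ is constant along it.*

*Proof.* The polar set is a closed analytic set, so every analytic continuation of $\Gamma$ stays in it. When $\Gamma$ and $\mathbf e_2$ are holomorphic on a domain of the $s$-plane, the residue

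$$c(s)=\lim_{n\to0}n\,u\big(\Gamma(s)+n\mathbf e_2(s)\big)$$

is a single-valued meromorphic function there. We distinguish three cases.

*(i) $k\equiv0$.* The curve is a line, $q$ is meromorphic on $\mathbb C$, and $(q^2)''=0$. A nonconstant affine function is not the square of a meromorphic function. Hence $q$ is constant.

*(ii) $k$ is a nonzero constant.* By (6), $q=\pm ik/3$. Both $\Gamma$ and $\mathbf e_2$ have the period $2\pi/k$, so $c$ has it too. But $c\propto e^{qs}$ is multiplied by $e^{\pm2\pi i/3}$ over this period, a contradiction.

*(iii) $k$ is not constant.* Put $C=kq$ and $S=k^2+3C^2/k^2$. The second condition in (6) reads $S''=-\frac23(k^4+9C^2)$. It has the first integral

$$S'^2=Q(k):=E-\tfrac49\left(k^3+9C^2/k\right)^2,$$

with a constant $E$.

Suppose first that $C=E=0$. Then $q=0$ and, after a shift of $s$, $k=\pm3i/s$. Hence $e^{i\alpha}\propto s^{\mp3}$. The normal $\mathbf e_2$ is an odd Laurent polynomial in $s$, and $\Gamma$ is an even one. This gives $c(-s)=-c(s)$, whereas $q=0$ makes $c$ a nonzero constant.

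Otherwise, there is a root $k_*$ of $k_*^4=3C^2$ with $Q(k_*)\ne0$. Indeed, $Q(k_*)=E-\frac{64}9k_*^6$, which equals $E$ if $C=0$ and takes two different values if $C\neq0$. The equations

$$ds=\frac{dS}{dk}\frac{dk}{\sqrt{Q(k)}},\qquad d\alpha=k\,ds,\qquad d\Gamma=\mathbf e_1ds$$

continue $s,\alpha,\Gamma$ holomorphically in $k$ along any path to $k_*$ that avoids the zeros and poles of $Q$.

At $k_*$ the function $dS/dk$ has a simple zero. After a motion we have $\Gamma=0$ and $\mathbf e_1=(0,1)$ there. Then $y$ has a double zero at $k_*$, and the curve is $x=\varphi(y)=o(y)$, where $\varphi$ is a series in $y^{1/2}$.

If $\varphi$ contained only integer powers of $y$, the curvature would be holomorphic in $y$. This is false, since $k-k_*$ has the exact order $y^{1/2}$. So $\varphi$ has two distinct determinations, contrary to Lemma 2. ∎

### 3.3. Absence of crossings

All polar curves are now known to be lines.

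**Lemma 3.** *Suppose that $W$ has no pole along a characteristic line. Then a noncharacteristic polar line meets no other polar line.*

*Proof.* Move the line to $x=0$ and the point under consideration to the origin. By Proposition 2, $xu=c_0e^{qy}$ on the line, with $c_0\ne0$.

Locally $u=g/(xp)$, where $g$ is holomorphic and $p$ is a product of linear forms not proportional to $x$. Since $g(0,y)=c_0e^{qy}p(0,y)$, the order of $g$ at the origin is at most $\deg p$. The lowest homogeneous part $u_0$ of $u$ therefore has degree at most $-1$. The same holds for $v_0$.

On the other hand, $2W=m+\Delta u/u$ shows that $W_0=u_0v_0$ has degree at least $-2$. Both degrees are thus $-1$. It follows that $(u_0,v_0)$ solves (3) with $m=0$, and that $W_0$ has a double pole on $x=0$. The same reasoning gives $W_0$ a double pole on every noncharacteristic polar line through the origin.

Put $x=r\sin\vartheta$, $y=r\cos\vartheta$, $u_0=U(\vartheta)/r$ and $v_0=V(\vartheta)/r$. Then $(U,V)$ solves (4) with $\mu=1$. The product $UV=r^2W_0$ is $\pi$-periodic, with finitely many poles modulo $\pi$. By (A),

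$$r^2W_0=\frac{\ell^2}{\sin^2\ell\vartheta}+\frac{1-\ell^2}3$$

for a positive integer $\ell$.

The denominator of $W_0$ contains neither $\xi$ nor $\eta$. Hence $r^2W_0=\xi\eta W_0\to0$ as $\vartheta\to i\infty$, and $\ell=1$. So $W_0=x^{-2}$, and no other noncharacteristic polar line passes through the origin.

By (C), $u_0$ and $v_0$ are multiples of $1/x$. If a characteristic polar line passed through the origin, Lemma 1 would make one of $u_0,v_0$ vanish on it. This is not the case. ∎

## 4. Meromorphic solutions of the NNLS equation

### 4.1. Solutions with poles: proof of Theorem 2

By Section 3 we may assume that $x=0$ is a polar line and that all other polar curves are parallel to it. Hence, for some $\delta>0$, the functions

$$\hat u=c_0^{-1}xe^{-qy}u,\qquad \hat v=c_0\,xe^{qy}v$$

are holomorphic for $|x|<\delta$, $y\in\mathbb C$, and they equal $1$ at $x=0$. Define

$$d(y)=\sup\{r\le\delta/2:\ |\hat u(x,y)|\le2\text{ and }|\hat v(x,y)|\le2\text{ for }|x|\le r\}.$$

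This function has a positive lower bound on each compact set. If $\inf d>0$, Liouville's theorem shows that $\hat u$ and $\hat v$ do not depend on $y$, which proves the theorem. We therefore assume $\inf d=0$ and derive a contradiction.

*Rescaling.* For each $N$ there is a point $y_N$ such that

$$d_N:=d(y_N)<1/N,\qquad d(y)\ge d_N/2\quad\text{for }|y-y_N|\le Nd_N.$$

To find it, start at a point where $d<1/N$. Whenever the second condition fails, move to a point that violates it. Each move at least halves $d$, and the total displacement is at most $2$, so the process stops.

Put

$$u_N(X,Y)=X^{-1}\hat u(d_NX,\;y_N+d_NY),$$

and define $v_N$ likewise. Then

$$\Delta u_N+2qd_N\partial_Yu_N+d_N^2(m+q^2)u_N=2u_N^2v_N, \tag{10}$$

and $v_N$ satisfies the same equation with $u_N\leftrightarrow v_N$ and $q\to-q$.

The functions $Xu_N$ and $Xv_N$ are bounded by $2$ for $|X|<1/2$, $|Y|<N$. A subsequence converges, and the limit is independent of $Y$ by Liouville's theorem. Thus $(u_N,v_N)\to(U(X),V(X))$ for $0<|X|<1/2$. The limit solves (4) with $\mu=0$, and $XU=XV=1$ at $X=0$. By (B) it is meromorphic on $\mathbb C$.

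*Propagation of the convergence.* The majorant proof of the Cauchy–Kovalevskaya theorem [14] gives the following uniform statement. For every $M$ there are $\varepsilon,M'>0$, independent of $N,X_0,Y_0$, with this property: if the Cauchy data of the system (10) on $X=X_0$, $|Y-Y_0|<1$ are holomorphic and bounded by $M$, then the solution is holomorphic and bounded by $M'$ for $|X-X_0|<\varepsilon$, $|Y-Y_0|<\varepsilon$.

Let $\Omega$ be the plane with the poles of $U,V$ removed. Let $\Omega'$ consist of the points of $\Omega$ having a neighbourhood $B$ such that the convergence is locally uniform on $B\times\mathbb C$. This set is open and nonempty.

Let $X_1\in\Omega$ be a limit point of $\Omega'$. Take $M$ larger than $|U|,|V|,|U'|,|V'|$ near $X_1$, and choose $X_0\in\Omega'$ in that neighbourhood with $|X_0-X_1|<\varepsilon$. For each $Y_0$, the data on $X=X_0$ are eventually bounded by $M$. Vitali's theorem then gives $X_1\in\Omega'$. Since $\Omega$ is connected, $\Omega'=\Omega$.

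*Conclusion.* The functions $Xu_N$ and $Xv_N$ are holomorphic for $|X|<\delta/d_N$, and they converge uniformly on every circle in $\Omega$. By the maximum principle they converge on all compact sets, so $XU$ and $XV$ are entire.

Hence $UV$ has only one pole. By (A) and (C), $XU=XV=1$. But the definition of $d_N$ gives

$$\max_{|X|=1}\max\big(|Xu_N(X,0)|,|Xv_N(X,0)|\big)=2$$

for large $N$. This contradiction proves Theorem 2. ∎

### 4.2. Solutions without poles

**Proposition 3.** *If $u,v$ are entire solutions of (3) and $W$ is real on $\mathbb R^2$, then $W$ is constant.*

*Proof.* Suppose that $W$ is not constant.

*Step 1: rescaling at a weighted maximum.* For $Z=(x,y)\in\mathbb C^2$ we use the real norm

$$\|Z\|=\tfrac12|\operatorname{Re}Z|+|\operatorname{Im}Z|.$$

The unequal weights will keep the limiting gradient away from the characteristic directions.

For $N\geq2$, let $P=P_N$ maximize $|W(Z)|(N^2-\|Z\|)^N$ over $\|Z\|\le N^2$. Put

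$$\epsilon=\frac{N^2-\|P\|}N,\qquad w_N(Z)=\frac{W(P+\epsilon Z)}{W(P)},\qquad M_N=\max_{\|Z\|\le N}|W|.$$

Maximality gives $|W(P)|(\epsilon/N)^N\ge M_N/4$. Since $\epsilon\le N$ and $M_N\to\infty$, we obtain

$$|W(P)|\to\infty,\qquad\epsilon^2|W(P)|\to\infty. \tag{11}$$

In particular $P\ne0$ for large $N$. For $\|Z\|<N$, maximality also gives

$$|w_N(Z)|\le\left(1-\frac{\|P+\epsilon Z\|-\|P\|}{N\epsilon}\right)^{-N}\le\left(1-\frac{\|Z\|}N\right)^{-N}.$$

A subsequence therefore converges to an entire function $w$ with $w(0)=1$ and $|w|\le e^{\|Z\|}$.

Write $\nabla w_N(0)=\mathbf a-i\mathbf b$ with real vectors $\mathbf a,\mathbf b$. The first inequality above shows that $(\mathbf a,\mathbf b)$ is a subgradient of the norm at $P$. If $P$ is not real, then $|\mathbf b|=1$ and $|\mathbf a|\le\frac12$. If $P$ is real, then $|\mathbf a|=\frac12$, and $\mathbf b=0$ because $W$ is real on $\mathbb R^2$.

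In both cases $\big||\mathbf a|^2-|\mathbf b|^2\big|\ge\frac14$. Since $\nabla w\cdot\nabla w=4w_\xi w_\eta$, it follows that

$$w_\xi(0)\,w_\eta(0)\ne0. \tag{12}$$

*Step 2: the limiting equations.* Where $W\neq0$, write locally $W=e^\omega$, $u=e^{\omega/2+\theta}$ and $v=e^{\omega/2-\theta}$. Then (3) becomes

$$2\theta_{\xi\eta}+\omega_\xi\theta_\eta+\omega_\eta\theta_\xi=0,\qquad4\theta_\xi\theta_\eta=F:=2W-m-\tfrac12\Delta\omega-\tfrac14\nabla\omega\cdot\nabla\omega.$$

Where $F\ne0$, put $\sigma=\theta_\xi/\theta_\eta$. Differentiating $4\theta_\xi^2=F\sigma$ in $\eta$ and $4\theta_\eta^2=F/\sigma$ in $\xi$ gives

$$\sigma_\xi=(F_\xi/F+\omega_\xi)\sigma+\omega_\eta\sigma^2,\qquad\sigma_\eta=-(F_\eta/F+\omega_\eta)\sigma-\omega_\xi.$$

By (11), $F(P+\epsilon Z)/(2W(P))\to w(Z)$ away from the zeros of $w$.

Riccati equations are projectivized linear equations. Their solutions, with values in the Riemann sphere, therefore depend continuously on the coefficients and on the value at one point. Passing to subsequences, we find that near each point where $w\ne0$ the system

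$$\sigma_\xi=2a\sigma+b\sigma^2,\qquad\sigma_\eta=-2b\sigma-a,\qquad a=w_\xi/w,\quad b=w_\eta/w, \tag{13}$$

has a sphere-valued holomorphic solution.

Call a nonzero entire function with this property *admissible*. Admissibility is preserved by constant factors, by translations, and by separate dilations of $\xi$ and $\eta$, which multiply $\sigma$ by a constant. By the same continuity, it is preserved by nonzero locally uniform limits.

If $b\not\equiv0$, the equation for $1/\sigma$ excludes $\sigma\equiv\infty$. Cross-differentiation of (13) then gives

$$(b_\eta-2b^2)\sigma^2+(4a_\eta-2ab)\sigma+a_\xi-2a^2=0. \tag{14}$$

*Step 3: $w$ has no noncharacteristic zeros.* Suppose that $w$ vanishes to order $j$ on a noncharacteristic curve. Dilating about a generic point of this curve shows that $(\xi+\eta)^j$ is admissible. For this function (14) reads

$$(1+2j)(\sigma^2+1)+(4+2j)\sigma=0.$$

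So $\sigma$ is constant. Then (13) requires $2\sigma+\sigma^2=0=2\sigma+1$, which is impossible.

*Step 4: the remaining case.* The zeros of $w$ thus lie on characteristic lines, and

$$\frac{w(\xi,\eta)}{w(\xi,0)\,w(0,\eta)}$$

is entire and zero-free. On each line through the origin it has order at most one. By Hadamard's theorem its logarithm is linear on each such line, and hence linear on $\mathbb C^2$. The logarithm vanishes on both axes, so $w=w(\xi,0)\,w(0,\eta)$.

By (12), neither factor is constant. Each one therefore has a zero or is an exponential. Dilating, we obtain an admissible function $g_j(\xi)g_l(\eta)$. Here $j,l\in\{1,2,\dots,\infty\}$, $g_j(\xi)=\xi^j$ for finite $j$, and $g_\infty(\xi)=e^\xi$.

For this function $a_\xi=-a^2/j$, $b_\eta=-b^2/l$ and $a_\eta=0$. With $T=b\sigma/a$, equation (14) becomes

$$(2+1/l)T^2+2T+(2+1/j)=0.$$

So $T$ is a nonzero constant. Substituting $\sigma=Ta/b$ in (13) gives

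$$T=-(2+1/j),\qquad1/T=-(2+1/l).$$

The product of these two equations is $1\ge4$, a contradiction. ∎

### 4.3. Proof of Theorem 1

Let $\Psi\not\equiv0$ extend meromorphically. Since (1) is elliptic, $\Psi$ is real-analytic [15], and no polar curve meets $\mathbb R^2$. Every characteristic line meets $\mathbb R^2$, so no polar curve is characteristic.

Suppose that a polar curve exists. By Lemma 1 and Theorem 2,

$$u=e^{q\,\mathbf e'\cdot Z}U(\mathbf e\cdot Z)$$

for an orthonormal pair $\mathbf e,\mathbf e'$, and $W$ is a nonconstant function of $\mathbf e\cdot Z$. On $\mathbb R^2$ the gradient of $W$ is real and parallel to $\mathbf e$. Hence $\mathbf e$ and $\mathbf e'$ are real. Since $|u|^2$ does not depend on $\mathbf e'\cdot Z$, the constant $q$ is imaginary. This is (2).

If there is no polar curve, Proposition 3 gives $u=\rho e^{i\chi}$ on $\mathbb R^2$, with $\rho$ constant and $\chi$ real. By (3), $\chi$ is harmonic and $|\nabla\chi|$ is constant. The holomorphic function $\chi_x-i\chi_y$ then has constant modulus, so it is constant. Thus $\Psi$ is a plane wave.

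Conversely, a solution of the form (2) satisfies (4) after a real rotation. It is meromorphic by (B), and its intensity is described by (A). ∎

## 5. Solitary wave solutions and Hirota's method

**Corollary 1.** *Let $\Psi=g/f$ be a $C^2$ solution of (1) on $\mathbb R^2$, with $f$ and $g$ entire. Suppose that, for one value $z_0$, the profile $\Psi(z_0,\cdot)$ is not identically zero and tends to zero as $|t|\to\infty$. Then $\gamma>0$ and*

$$\Psi=\nu\sqrt{2/\gamma}\;\operatorname{sech}\nu(x'-x_0)\,\exp i\!\left(\sqrt{\nu^2+\tfrac1{4\kappa}}\;y'-\frac z{2\kappa}+\theta_0\right),$$

*where $(x',y')$ is a real rotation of $(\sqrt2\,t,\,z/\sqrt\kappa)$, and $\nu>0$, $x_0$, $\theta_0$ are real.*

*Proof.* By Theorem 1, $u=e^{ipy'}U(x')$ with real $p$. The hypothesis shows that $x'$ is not constant on $z=z_0$ and that $U\to0$ at both ends. By (4), $U''\to0$, and hence $U'\to0$. So $J=H=0$.

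Up to a constant phase, $U$ is then real and satisfies $U'^2=(p^2-m)U^2-\frac\gamma2U^4$. A nonzero solution decaying at both ends exists only for $\gamma>0$ and $\nu^2=p^2-m>0$, and it is the stated one. ∎

This is the solitary wave of [1,3]. In particular, Hirota's expansion cannot terminate in a regular $N$-soliton solution for any $N\ge2$. This holds for all parameter values, including resonant and degenerate ones, and for every choice of bilinear form.

Theorem 2 also covers singular solutions and negative $\kappa$, provided the bilinear form of [3] is used.

**Corollary 2.** *Let $\kappa\ne0$ be real. Let $\Psi=g/f$ solve (1) wherever $f\neq0$, with $f,g$ entire, $f=f^*$ and*

$$(\kappa D_z^2+\tfrac12D_t^2)f\cdot f=\gamma gg^*.$$

*If $f$ vanishes on a noncharacteristic curve, then $\Psi$ has the form (2), with constants that may be complex.*

*Proof.* The bilinear equation says that $W=-\Delta\log f$. This function has a double pole on each noncharacteristic zero curve of $f$. It has no pole on a characteristic line, because $\Delta\log(\xi-\xi_0)=\Delta\log(\eta-\eta_0)=0$. Theorem 2 applies. ∎

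Two examples, written in the polar coordinates of Section 3.3, show the role of the hypotheses. Both follow by direct substitution.

First, (3) has the solutions

$$u,v=r^{-1/3}e^{\pm i\vartheta/3}\,\mathcal P(\zeta),\qquad\zeta=\tfrac32r^{2/3},\qquad \mathcal P''+\tfrac23m\zeta\mathcal P=2\mathcal P^3 .$$

Reductions to the second Painlevé equation go back to Tajiri [16]. The poles of these solutions are the circles of case (ii) in Proposition 2, and the solutions are multivalued. Single-valuedness is therefore essential.

Second, for $m=0$ the pair

$$u,v=r^{-1}e^{\pm9i\vartheta}\,(11\cot11\vartheta\mp9i)$$

is a rational solution of (3) with eleven concurrent noncharacteristic polar lines. Its product $W$ also has poles on $\xi\eta=0$. The hypothesis on characteristic lines in Theorem 2 therefore cannot be dropped for general $m$.

## 6. Conclusion

We have strengthened the failure of the Painlevé test for the NNLS equation to a classification. For $\kappa>0$ and either sign of $\gamma$, the solutions on the plane that continue meromorphically to $\mathbb C^2$ are exactly the one-phase travelling waves. This proves the nonexistence of multi-soliton solutions of Hirota type suggested in [3], already for two solitons.

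The theorem does not exclude colliding beams such as those simulated in [3]. It shows that an exact solution describing them cannot be meromorphic on $\mathbb C^2$. For $\kappa<0$, and for solutions with real singularities, our classification is limited to the cases covered by Theorem 2.
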